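\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Localization and the Horn inequalities]
{Localization, Cramer's Rule, and the Horn Inequalities
for Invariant Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bercovici and Li showed that the Horn divisibility relations between the
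Jordan models of an operator of class $C_0$, of a restriction, and of the
corresponding compression arise from special invariant subspaces, and that
these subspaces have invariant quasidirect complements when the relation is
saturated. We give a short proof of their theorem, with no restriction on
the multiplicity of the operator or on the dimension of the space. Once the
functions prime to the minimal function are inverted, divisibility follows
from a minimax argument and the splitting follows from Cramer's rule.
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be an operator of class $C_0$ on a complex Hilbert space $\cH$, let
$\cH'$ be an invariant subspace for $T$, and set $\cH''=\cH\ominus\cH'$. The
operators $T$, $T'=T|\cH'$, and $T''=P_{\cH''}T|\cH''$ are classified up to
quasisimilarity by their Jordan models \cite{C0,SN}
\begin{equation}\label{eq:models}
\bigoplus_{1\le n<\aleph}S(\theta_n),\quad
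\bigoplus_{1\le n<\aleph}S(\theta'_n),\quad
\bigoplus_{1\le n<\aleph}S(\theta''_n).
\end{equation}
The inner functions in these models satisfy the multiplicative Horn
inequalities
\begin{equation}\label{eq:horn}
\prod_{i\in I}\theta_i\ \Big|\ \prod_{j\in J}\theta'_j\prod_{k\in K}\theta''_k,
\end{equation}
where $I,J,K$ are sets of $r$ positive integers for which a certain
Littlewood-Richardson coefficient equals one. The main result of Bercovici
and Li \cite[Theorem 4.1]{BL} accounts for each of these relations by a
single invariant subspace $\cM$. The Jordan blocks of $\cM$ are bounded below
by the functions on the left of \eqref{eq:horn}, while those of $\cM\cap\cH'$
and $\overline{P_{\cH''}\cM}$ are bounded above by the functions on the
right. When the two sides agree, all three spaces have invariant quasidirect
complements. Our aim is to give a simpler proof of this theorem in its
entirety.

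The closest earlier work consists of \cite{BL} and of its algebraic
predecessor \cite{BDL}, which treats torsion modules over a discrete
valuation ring. We keep their central idea, that $\cM$ comes from a point
common to three Schubert varieties over a field of fractions. The passage to
a finitely generated invariant subspace is also taken from \cite{BL}. The
length of the proof in \cite{BL} is due to the analysis of $\cM$. Complements
are built there by exchanging vectors in $C_0$-bases, after factoring the
minimal function so that certain minors become totally ordered by
divisibility. The upper bounds are deduced from the lower bounds by means of
a theorem on uniform Jordan operators. The argument also calls on
determinant functions, on isomorphisms between invariant subspace lattices,
and on a cancellation theorem for quasisimilarity.

Two observations allow us to dispense with all of these tools. The first is
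that the functions prime to the minimal function of $T$ can be inverted not
only in $H^\infty$, but on the Hilbert space itself. For operators of finite
multiplicity, this turns quasisimilarity into isomorphism and invariant
subspaces into finitely generated submodules. The second is that the
splitting is given by a formula. It is an affine combination of coordinate
projections, weighted by multiples of Pl\"ucker coordinates, and it requires
no total ordering of minors. The lower and upper bounds are treated in the
same way throughout.

Several of the ingredients are classical. Fractions whose denominator is
prime to the minimal function occur in the unbounded functional calculus of
Sz.-Nagy and Foias \cite[Chapter IV]{SN}, and the Smith form over the ring of
such fractions is a restatement of Nordgren's theorem \cite{Nor}. The minimax
argument is that of Courant and Fischer; see \cite{CS} for its use with
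invariant factors. Divisibility relations for products of matrices over
elementary divisor domains were studied in \cite{CQ}. The relations for
transfinite indices \cite[Theorem 5.1]{BL} are a separate result, and they
are not discussed here.

Section \ref{sec:prelim} states the results we take from the literature: the
Jordan model, commutant lifting, Nordgren's theorem, and the enumeration of
generic Schubert intersections. Section \ref{sec:lattices} contains the
minimax argument and the splitting formula. Section \ref{sec:local} connects
operators with modules, and the theorem is proved in Section \ref{sec:horn}.

\section{Preliminaries}\label{sec:prelim}

We write $u\wedge v$ for the greatest common inner divisor of $u$ and $v$,
and $\varphi\equiv\psi$ when two inner functions differ by a constant factor.
An inner function $\omega$ is fixed throughout; it will eventually be the
minimal function of $T$.

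By a \emph{$C_0$-module} we mean a Hilbert space $\cK$ with a completely
nonunitary contraction $T_\cK$ such that $\omega(T_\cK)=0$. We write
$uh=u(T_\cK)h$ for $u\in H^\infty$ and $h\in\cK$. A \emph{morphism} is a
bounded intertwining operator. Such an operator between completely nonunitary
contractions is always $H^\infty$-linear. If $\cM\subset\cK$ is a (closed)
invariant subspace, then $\cM$ and $\cK/\cM$ are $C_0$-modules, and the
latter is identified with $\cK\ominus\cM$ carrying the compression of
$T_\cK$. An \emph{invariant quasidirect complement} of $\cM$ is an invariant
subspace $\cN$ such that $\cM\cap\cN=\{0\}$ and $\cM\vee\cN=\cK$. The
\emph{multiplicity} of $\cK$ is the least cardinality of a set which
generates $\cK$ as an invariant subspace.

The Jordan block $S(\theta)$ is multiplication by the variable on
$\cH(\theta)=H^2/\theta H^2$. A Jordan operator is a direct sum
$\bigoplus_{1\le n<\aleph}S(\theta_n)$, indexed by ordinals, in which
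$\theta_n|\theta_m$ for ${\rm card}(m)\le{\rm card}(n)$. Zero summands, with
$\theta_n\equiv1$, are added whenever convenient. The following basic facts
are in \cite[Chapter III]{C0}.

\begin{thm}\label{thm:jordan}
For every $C_0$-module $\cK$ there is a unique Jordan operator, acting on
$\cJ=\bigoplus_n\cH(\theta_n^\cK)$, for which there exist injective morphisms
$X:\cK\to\cJ$ and $Y:\cJ\to\cK$ with dense ranges. For finite $n$:
\begin{enumerate}
\item $\cK$ has multiplicity at most $n$ if and only if
$\theta^\cK_{n+1}\equiv1$.
\item If there is an injective morphism $\cK\to\cL$, then
$\theta_n^\cK|\theta_n^\cL$.
\end{enumerate}
\end{thm}

In particular, a finite multiplicity does not increase on passing to an
invariant subspace. We use the commutant lifting theorem
\cite[Theorem II.2.3]{SN} in the following form.

\begin{thm}\label{thm:lifting}
Let $A$ be a contraction on $\cK$ with an invariant subspace $\cG$, and let
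$W$ be a coisometry on $\mathcal W$. Every bounded operator
$Z:\cG\to\mathcal W$ such that $Z(A|\cG)=WZ$ has a bounded extension
$\wt Z:\cK\to\mathcal W$ such that $\wt ZA=W\wt Z$.
\end{thm}

Indeed, the adjoint of the usual statement extends $Z$ to an intertwiner
defined on any coisometric extension of $A|\cG$. One applies this to a
coisometric extension of $A$ and restricts the result to $\cK$.

Denote by $\fD$ the field of fractions of $H^\infty$, and set
\[
\Sigma=\{u\in H^\infty\setminus\{0\}:u\wedge\omega\equiv1\},\qquad
R=\Sigma^{-1}H^\infty\subset\fD.
\]
The set $\Sigma$ is closed under products and contains all bounded outer
functions. Its elements are prime to every power of $\omega$. Therefore,
\emph{for inner divisors of powers of $\omega$, divisibility in $R$ is the
same as divisibility in $H^\infty$}. Also, every divisor $a$ of $\omega$ in
$R$ is a unit multiple of an inner divisor of $\omega$. To see this, we may
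take $a$ to be an inner divisor of $u\omega$ with $u\in\Sigma$. Then
$a/(a\wedge\omega)$ divides $u$, so it is a unit.

Nordgren's theorem \cite{Nor} (see also \cite{Nagy}) reads as follows.

\begin{thm}\label{thm:smith}
For every finite matrix $A$ over $H^\infty$ there are square matrices
$U_1,U_2$ over $H^\infty$, with determinants in $\Sigma$, such that
$U_1A=DU_2$, where $D$ is diagonal and each of its diagonal entries divides
the preceding one.
\end{thm}

Since $U_1$ and $U_2$ are invertible over $R$, matrices over $R$ have Smith
normal forms. We record the usual consequences. A \emph{lattice} in an
$n$-dimensional $\fD$-vector space $V$ is a finitely generated $R$-submodule
$\Lambda$ which spans $V$. Diagonalizing a matrix of generators shows that
$\Lambda$ is free of rank $n$. If $Q\subset V$ is a subspace, the image of
$\Lambda$ in $V/Q$ is a lattice, hence free. Thus $Q\cap\Lambda$ is a direct
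summand of $\Lambda$ and a lattice in $Q$.

Given lattices $\Lambda\supset\Lambda'$ in $V$, there are a basis
$e_1,\dots,e_n$ of $\Lambda$ and nonzero $\theta_1,\dots,\theta_n\in R$, with
$\theta_{i+1}|\theta_i$, such that $\theta_1e_1,\dots,\theta_ne_n$ is a basis
of $\Lambda'$. We call $\{e_i\}$ an \emph{adapted basis} and $\{\theta_i\}$
the \emph{invariant factors} of the pair. Those invariant factors which are
not units are determined, up to units, by the module
$\Lambda/\Lambda'\cong\bigoplus_iR/\theta_iR$; see \cite[Section 9]{Kap}. The
product $[\Lambda:\Lambda']=\theta_1\cdots\theta_n$ is the determinant of a
change of basis, so that, up to units,
\begin{equation}\label{eq:index}
[\Lambda_0:\Lambda_2]=[\Lambda_0:\Lambda_1][\Lambda_1:\Lambda_2]
\quad\text{if }\Lambda_0\supset\Lambda_1\supset\Lambda_2.
\end{equation}
It follows that \emph{an injective endomorphism of $\Lambda_0/\Lambda_2$ is
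onto}. In fact, its range is $\Lambda_1/\Lambda_2$ for a lattice $\Lambda_1$
with $[\Lambda_1:\Lambda_2]=[\Lambda_0:\Lambda_2]$, and then
$[\Lambda_0:\Lambda_1]$ is a unit.

We turn to intersection theory. A complete flag
$\cE=\{\cE_1\subset\dots\subset\cE_n\}$ in $V$ and a set
$I=\{i_1<\dots<i_r\}\subset\{1,\dots,n\}$ determine the Schubert variety
\[
\fS(\cE,I)=\{Q\subset V:\dim Q=r,\ \dim(Q\cap\cE_{i_x})\ge x
\text{ for }x=1,\dots,r\}.
\]
Set $\wt I=\{n+1-i:i\in I\}$ and $\lambda(I)=(i_r-r,\dots,i_1-1)$. For three
sets $I,J,K$ of cardinality $r$, the number denoted $c_{I\wt J\wt K}$ in
\cite{BL} is the Littlewood-Richardson coefficient
$c^{\lambda(I)}_{\lambda(J)\lambda(K)}$. In particular, it depends on $I,J,K$
but not on $n$. When this number is positive and the field is algebraically
closed of characteristic zero, the set
\begin{equation}\label{eq:triple}
\fS(\cE,I)\cap\fS(\cE',\wt J)\cap\fS(\cE'',\wt K)
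\end{equation}
has exactly $c_{I\wt J\wt K}$ elements for all triples of flags in a nonempty
Zariski open set; see \cite[Section 9.4]{Ful} and \cite{Kle}. The following
consequence is known, and it is quoted in \cite{BL} from \cite{BCDLT}. We
include a proof by a standard specialization argument.

\begin{prop}\label{prop:point}
If $c_{I\wt J\wt K}=1$, then \eqref{eq:triple} is nonempty for any three
complete flags in $\fD^n$.
\end{prop}

\begin{proof}
Represent the flags by a triple $g$ of invertible matrices over $\fD$, and
work over an algebraic closure of $\fD(t)$, where $t$ is an indeterminate.
Integer points are Zariski dense in affine space. Hence there is a triple $h$
of integer matrices such that $g+th$ defines flags for which
\eqref{eq:triple} is a single point. This point is fixed by the Galois group
over $\fD(t)$. Its Pl\"ucker coordinates can therefore be taken in $\fD(t)$,
and then scaled to be polynomials in $t$ which do not all vanish at $0$. The
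Pl\"ucker relations and the Schubert conditions are homogeneous equations in
these coordinates, with coefficients polynomial in the entries of $g+th$.
Setting $t=0$ yields the required subspace of $\fD^n$.
\end{proof}

\section{Submodules related to Schubert varieties}\label{sec:lattices}

Fix lattices $\Lambda\supset\Lambda'$ in $\fD^n$, with an adapted basis
$e_1,\dots,e_n$ and invariant factors $\theta_1,\dots,\theta_n$. The
\emph{initial} and \emph{final} flags of the pair are defined by
\[
\cE_i=\spn_\fD\{e_1,\dots,e_i\},\qquad
\cF_i=\spn_\fD\{e_{n+1-i},\dots,e_n\}.
\]
Thus a subspace $Q$ of dimension $r$ belongs to $\fS(\cF,\wt I)$ precisely
when
\[
\dim(Q\cap\spn\{e_{i_x},\dots,e_n\})\ge r+1-x,\quad x=1,\dots,r.
\]
We view $(Q\cap\Lambda)/(Q\cap\Lambda')$ as a submodule of
$\Lambda/\Lambda'$, and we write $\theta_A=\prod_{a\in A}\theta_a$ for
$A\subset\{1,\dots,n\}$.

\begin{prop}\label{prop:key}
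Let $Q\subset\fD^n$ be a subspace of dimension $r$, let
$\beta_1,\dots,\beta_r$ be the invariant factors of the pair
$Q\cap\Lambda\supset Q\cap\Lambda'$, and let $I=\{i_1<\dots<i_r\}$.
\begin{enumerate}
\item If $Q\in\fS(\cE,I)$, then $\theta_{i_x}|\beta_x$ for $x=1,\dots,r$.
\item If $Q\in\fS(\cF,\wt I)$, then $\beta_x|\theta_{i_x}$ for $x=1,\dots,r$.
\item If, in either case, $\beta=\beta_1\cdots\beta_r$ is a unit multiple of
$\theta_I$, then $(Q\cap\Lambda)/(Q\cap\Lambda')$ is a direct summand of
$\Lambda/\Lambda'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v_1,\dots,v_r$ be an adapted basis for
$Q\cap\Lambda\supset Q\cap\Lambda'$. In case (1), a count of dimensions in
$Q$ provides a line
\[
\ell\subset\spn\{v_x,\dots,v_r\}\cap\spn\{e_1,\dots,e_{i_x}\}.
\]
Write $\ell\cap\Lambda=Rv$. Then
$\beta_xv\in\Lambda'\cap\spn\{e_1,\dots,e_{i_x}\}\subset\theta_{i_x}\Lambda$.
Hence $(\beta_x/\theta_{i_x})v\in Rv$, that is, $\theta_{i_x}|\beta_x$. In
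case (2), there is a line
\[
\ell\subset\spn\{v_1,\dots,v_x\}\cap\spn\{e_{i_x},\dots,e_n\}.
\]
If $\ell\cap\Lambda=Rv$, then
$\theta_{i_x}v\in\Lambda'\cap\spn\{v_1,\dots,v_x\}\subset\beta_x\Lambda$, and
so $\beta_x|\theta_{i_x}$.

For (3), it suffices to find a linear projection $\Pi$ of $\fD^n$ onto $Q$
which leaves both $\Lambda$ and $\Lambda'$ invariant, since $\Pi$ then induces
an idempotent on $\Lambda/\Lambda'$ with the desired range.

Let $C$ be the $n\times r$ matrix of the vectors $v_x$ in the basis
$\{e_i\}$, and let $q_A$ be its minor with rows $A=\{a_1<\dots<a_r\}$. The
corresponding minor for the vectors $\beta_xv_x$ in the basis
$\{\theta_ie_i\}$ is
\begin{equation}\label{eq:minors}
q'_A=q_A\beta/\theta_A.
\end{equation}
From now on, $A$ ranges over the sets for which $q_A\ne0$. For these sets
there is a projection $\Pi_A$ onto $Q$ along $\spn\{e_i:i\notin A\}$.
Cramer's rule, applied in each of the two bases, gives
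\begin{equation}\label{eq:cramer}
q_A\Pi_A\Lambda\subset\Lambda,\qquad q'_A\Pi_A\Lambda'\subset\Lambda'.
\end{equation}
Since $Q\cap\Lambda$ is a direct summand of $\Lambda$, the matrix $C$ has a
left inverse over $R$. The same applies to the matrix associated with
$\Lambda'$. By the Cauchy-Binet formula, there are $b_A,b'_A\in R$ such that
\[
\sum_Ab_Aq_A=\sum_Ab'_Aq'_A=1.
\]
Consequently, both
\[
\Pi=\sum_Ab_Aq_A\Pi_A\quad\text{and}\quad\Pi'=\sum_Ab'_Aq'_A\Pi_A
\]
are projections onto $Q$.

A vector in $Q$ is determined by its coordinates indexed by $A$. In case (1),
the set $A$ must therefore have at least $x$ elements in $\{1,\dots,i_x\}$,
so $a_x\le i_x$ for all $x$. Thus $\theta_I|\theta_A$, and \eqref{eq:minors}
shows that $q'_A|q_A$. By \eqref{eq:cramer}, $\Pi$ leaves both lattices
invariant. In case (2), $A$ has at least $r+1-x$ elements in
$\{i_x,\dots,n\}$, so $a_x\ge i_x$ for all $x$. Now $\theta_A|\theta_I$ and
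$q_A|q'_A$, and $\Pi'$ leaves both lattices invariant.
\end{proof}

\section{Localization of operators of class $C_0$}\label{sec:local}

For a $C_0$-module $\cK$, denote by $\wh\cK=\Sigma^{-1}\cK$ the $R$-module of
formal fractions $h/u$ with $h\in\cK$ and $u\in\Sigma$. A morphism $Z$ induces
an $R$-linear map $\wh Z$. As with any localization, exact sequences of
$H^\infty$-modules remain exact.

Each $u\in\Sigma$ acts injectively on $\cK$, because the minimal function of
the restriction of $T_\cK$ to $\ker u(T_\cK)$ divides $u\wedge\omega\equiv1$.
Hence $\cK\subset\wh\cK$. Applying this remark to $\cK/\cM$, we obtain
\begin{equation}\label{eq:recover}
\cM=\wh\cM\cap\cK\quad\text{for every invariant subspace }\cM\subset\cK.
\end{equation}
Every function in $H^2$ is the quotient of a bounded function by a bounded
outer function. Thus $\Sigma^{-1}H^2=R$, and
$\wh{\cH(\theta)}=R/\theta R$.

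\begin{prop}\label{prop:dict}
Let $\cK$ be a $C_0$-module of multiplicity at most $n<\infty$.
\begin{enumerate}
\item $\wh\cK\cong\bigoplus_{i=1}^nR/\theta_i^\cK R$.
\item Let $\cL=\bigoplus_{j=1}^m\cH(\varphi_j)$, where $\varphi_j|\omega$.
For every $R$-linear map $f:\wh\cK\to\wh\cL$ there are $u\in\Sigma$ and a
morphism $Z:\cK\to\cL$ such that $\wh Z=uf$.
\item Every finitely generated submodule $M\subset\wh\cK$ equals $\wh\cM$ for
some invariant subspace $\cM\subset\cK$.
\item If a morphism $Z$ from $\cK$ to a $C_0$-module $\cL$ has dense range,
then $\wh Z$ is onto.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\cJ,X,Y$ as in Theorem \ref{thm:jordan}. Then $\wh X\wh Y$ is an
injective endomorphism of $\wh\cJ=\bigoplus_{i=1}^nR/\theta_i^\cK R$, so it is
onto by the remark following \eqref{eq:index}. The injective map $\wh X$ is
therefore an isomorphism, and (1) follows.

In (2), the map $f\wh X^{-1}$ is given by a matrix $[a_{ji}]$ over $R$ such
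that $a_{ji}\theta_i^\cK/\varphi_j\in R$. Let $u\in\Sigma$ be a common
denominator for all the elements $a_{ji}$ and $a_{ji}\theta_i^\cK/\varphi_j$.
Multiplication by $[ua_{ji}]$ defines a morphism $Z_0:\cJ\to\cL$, and we take
$Z=Z_0X$.

In (3), the module $\wh\cK/M$ is a quotient of two lattices by (1), and it is
annihilated by $\omega$. It is thus isomorphic to
$\bigoplus_{j=1}^nR/\varphi_jR$ for some inner divisors $\varphi_j$ of
$\omega$. Applying (2) to the quotient map, we find a morphism $Z$ such that
$M=\ker\wh Z=\wh{\ker Z}$.

In (4), $\cL$ has multiplicity at most $n$. By (1) and (3), the range of
$\wh Z$ equals $\wh\cM$ for an invariant subspace $\cM\subset\cL$. This
subspace contains $Z\cK$ by \eqref{eq:recover}, so $\cM=\cL$.
\end{proof}

The next lemma converts an algebraic splitting into a quasidirect one. The
ambient space $\cK$ may have arbitrary multiplicity.

\begin{lem}\label{lem:complement}
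Let $\cM\subset\cG$ be invariant subspaces of finite multiplicity in a
$C_0$-module $\cK$, and let $\bigoplus_{x=1}^rS(\beta_x)$ be the Jordan model
of $\cM$. Assume that $\wh\cM$ is a direct summand of $\wh\cG$, and that
$\beta_x\cK\subset\overline{\beta_x\cG}$ for $x=1,\dots,r$. Then $\cM$ has an
invariant quasidirect complement in $\cK$.
\end{lem}

\begin{proof}
Set $\cL=\bigoplus_{x=1}^r\cH(\beta_x)$, and apply Proposition
\ref{prop:dict}(2) to a projection $\wh\cG\to\wh\cM\cong\wh\cL$. We obtain a
morphism $Z=(Z_x)_{x=1}^r:\cG\to\cL$ such that $\wh Z$ maps $\wh\cM$
bijectively onto $\wh\cL$.

The space $\cH(\beta_x)=H^2/\beta_xH^2$ is the kernel of multiplication by
$\beta_x$ on $L^2/\beta_xH^2$. On this larger space, multiplication by the
variable is a backward shift. Theorem \ref{thm:lifting} thus extends $Z_x$ to
a bounded $H^\infty$-linear map $\wt Z_x:\cK\to L^2/\beta_xH^2$. We have
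\[
\beta_x\wt Z_x\cK=\wt Z_x\beta_x\cK\subset\overline{Z_x\beta_x\cG}=\{0\},
\]
so $\wt Z_x$ still takes values in $\cH(\beta_x)$. Therefore $Z$ extends to a
morphism $\cK\to\cL$, whose kernel $\cN$ satisfies
$\wh\cK=\wh\cM\oplus\wh\cN$ as $R$-modules. It follows that
$\cM\cap\cN=\{0\}$ and, by \eqref{eq:recover}, that $\cM\vee\cN=\cK$.
\end{proof}

\section{The Horn inequalities}\label{sec:horn}

We are ready to prove \cite[Theorem 4.1]{BL}. The elements of $I$, $J$, and
$K$ are listed in increasing order as $i_x$, $j_x$, and $k_x$.

\begin{thm}\label{thm:main}
Let $T$ be an operator of class $C_0$ on a Hilbert space $\cH$, let $\cH'$ be
invariant for $T$, and set $\cH''=\cH\ominus\cH'$. Denote the Jordan models of
$T$, $T'=T|\cH'$, and $T''=P_{\cH''}T|\cH''$ as in \eqref{eq:models}. Suppose
that $I,J,K\subset\{1,\dots,N\}$ have $r$ elements each and
$c_{I\wt J\wt K}=1$. Then $T$ has an invariant subspace $\cM$ such that, with
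$\cM'=\cM\cap\cH'$ and $\cM''=\overline{P_{\cH''}\cM}$, the operators $T|\cM$,
$T'|\cM'$, and $T''|\cM''$ have multiplicity at most $r$, and their Jordan
models
\[
\bigoplus_{x=1}^rS(\beta_x),\quad\bigoplus_{x=1}^rS(\beta'_x),\quad
\bigoplus_{x=1}^rS(\beta''_x)
\]
satisfy:
\begin{enumerate}
\item $\theta_{i_x}|\beta_x$ for $x=1,\dots,r$.
\item $\beta'_x|\theta'_{j_x}$ for $x=1,\dots,r$.
\item $\beta''_x|\theta''_{k_x}$ for $x=1,\dots,r$.
\item $\prod_{x=1}^r\beta_x\equiv\prod_{x=1}^r(\beta'_x\beta''_x)$.
\end{enumerate}
In particular, \eqref{eq:horn} holds. If the two sides of \eqref{eq:horn}
agree up to a constant factor, then $\cM$, $\cM'$, and $\cM''$ have
quasidirect complements in $\cH$, $\cH'$, and $\cH''$ which are invariant for
$T$, $T'$, and $T''$, respectively.
\end{thm}

\begin{proof}
Let $\omega$ be the minimal function of $T$. Then $\cH,\cH',\cH''$ are
$C_0$-modules, and $P=P_{\cH''}:\cH\to\cH''$ is a morphism with kernel $\cH'$.

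Take $Y:\bigoplus_i\cH(\theta_i)\to\cH$ as in Theorem \ref{thm:jordan}, and
let $h_1,\dots,h_N$ be the images of cyclic vectors of the first $N$ summands.
Every invariant subspace $\cG$ containing these vectors satisfies
\begin{equation}\label{eq:large}
\theta_i^\cG\equiv\theta_i\quad\text{and}\quad
\theta_i\cH\subset\overline{\theta_i\cG},\qquad i=1,\dots,N.
\end{equation}
The first relation follows from Theorem \ref{thm:jordan}(2), applied to the
injections $\bigoplus_{i\le N}\cH(\theta_i)\to\cG\to\cH$. The second holds
because $Y$ has dense range and $\theta_i$ annihilates all the summands after
the $N$th. Choose $h'_i\in\cH'$ and $h''_i\in\cH''$ in the same manner, let
$\cG$ be the invariant subspace for $T$ generated by all of these $n=3N$
vectors, and set
\[
\cG'=\cG\cap\cH',\qquad\cG''=\overline{P\cG}.
\]
The three spaces have multiplicity at most $n$. Since $h'_i\in\cG'$ and
$h''_i\in\cG''$, the analogues of \eqref{eq:large} hold for $\cG'\subset\cH'$
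and $\cG''\subset\cH''$.

The map $\wh P:\wh\cG\to\wh{\cG''}$ has kernel $\wh{\cG'}$, and it is onto by
Proposition \ref{prop:dict}(4). By part (1) of that proposition, $\wh\cG$ is a
quotient of two lattices in $\fD^n$ and $\wh{\cG'}$ is finitely generated. We
can therefore identify
\[
\wh\cG=\Lambda_0/\Lambda_2,\qquad
\wh{\cG'}=\Lambda_1/\Lambda_2,\qquad
\wh{\cG''}=\Lambda_0/\Lambda_1,
\]
where $\Lambda_0\supset\Lambda_1\supset\Lambda_2$ are lattices in $\fD^n$ and
$\wh P$ is the quotient map. By Proposition \ref{prop:dict}(1) and
\eqref{eq:large}, the $i$th invariant factors of these three pairs are
$\theta_i$, $\theta'_i$, and $\theta''_i$ for $i\le N$.

Let $\cE$ be the initial flag of $\Lambda_0\supset\Lambda_2$, and let $\cF'$
and $\cF''$ be the final flags of $\Lambda_1\supset\Lambda_2$ and
$\Lambda_0\supset\Lambda_1$. Proposition \ref{prop:point} provides a subspace
\[
Q\in\fS(\cE,I)\cap\fS(\cF',\wt J)\cap\fS(\cF'',\wt K),
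\]
where $\wt J$ and $\wt K$ are now formed in $\{1,\dots,n\}$. Set
$Q_s=Q\cap\Lambda_s$ for $s=0,1,2$, and use Proposition \ref{prop:dict}(3) to
find an invariant subspace $\cM\subset\cG$ with $\wh\cM=Q_0/Q_2$. The kernel
of $\wh P|\wh\cM$ is $\wh{\cM'}$, and its range is $\wh{\cM''}$ by Proposition
\ref{prop:dict}(4). Thus
\[
\wh\cM=Q_0/Q_2,\qquad\wh{\cM'}=Q_1/Q_2,\qquad\wh{\cM''}=Q_0/Q_1.
\]
The lattices $Q_s$ have rank $r$. By Proposition \ref{prop:dict}(1), the
Jordan models of $\cM,\cM',\cM''$ have at most $r$ nonzero summands, and
$\beta_x,\beta'_x,\beta''_x$ are the invariant factors of these three pairs.
Proposition \ref{prop:key} now gives (1), (2), and (3), while \eqref{eq:index}
gives (4). These relations are obtained in $R$, and they hold in $H^\infty$
because all the functions involved divide a power of $\omega$.

Finally, suppose that the two sides of \eqref{eq:horn} agree. Then (1)--(4)
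force $\beta_x\equiv\theta_{i_x}$, $\beta'_x\equiv\theta'_{j_x}$, and
$\beta''_x\equiv\theta''_{k_x}$ for all $x$. By Proposition
\ref{prop:key}(3), the modules $\wh\cM,\wh{\cM'},\wh{\cM''}$ are direct
summands of $\wh\cG,\wh{\cG'},\wh{\cG''}$, respectively. Since
$i_x,j_x,k_x\le N$, the relations \eqref{eq:large} and their analogues allow
us to apply Lemma \ref{lem:complement} to each of the chains
\[
\cM\subset\cG\subset\cH,\qquad\cM'\subset\cG'\subset\cH',\qquad
\cM''\subset\cG''\subset\cH''.
\]
This produces the three complements.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C0}H. Bercovici, \emph{Operator theory and arithmetic in}
$H^\infty$. American Mathematical Society, Providence, RI, 1988.

\bibitem{BCDLT}H. Bercovici, B. Collins, K. Dykema, W. S. Li, and D. Timotin,
Intersections of Schubert varieties and eigenvalue inequalities in an
arbitrary finite factor. \emph{J. Funct. Anal.} \textbf{258} (2010),
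1579--1627.

\bibitem{BDL}H. Bercovici, K. Dykema, and W. S. Li, The Horn inequalities for
submodules. \emph{Acta Sci. Math. (Szeged)} \textbf{79} (2013), 17--30.

\bibitem{BL}H. Bercovici and W. S. Li, Intersection theory and the Horn
inequalities for invariant subspaces. arXiv:1505.06969.

\bibitem{CQ}C. Caldeira and J. F. Queir\'o, Invariant factors of products over
elementary divisor domains. \emph{Linear Algebra Appl.} \textbf{485} (2015),
345--358.

\bibitem{CS}D. Carlson and E. Marques de S\'a, Generalized minimax and
interlacing theorems. \emph{Linear and Multilinear Algebra} \textbf{15}
(1984), 77--103.

\bibitem{Ful}W. Fulton, \emph{Young tableaux}. Cambridge University Press,
Cambridge, 1997.

\bibitem{Kap}I. Kaplansky, Elementary divisors and modules. \emph{Trans. Amer.
Math. Soc.} \textbf{66} (1949), 464--491.

\bibitem{Kle}S. L. Kleiman, The transversality of a general translate.
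\emph{Compositio Math.} \textbf{28} (1974), 287--297.

\bibitem{Nor}E. A. Nordgren, On quasi-equivalence of matrices over $H^\infty$.
\emph{Acta Sci. Math. (Szeged)} \textbf{34} (1973), 301--310.

\bibitem{Nagy}B. Sz.-Nagy, Diagonalization of matrices over $H^\infty$.
\emph{Acta Sci. Math. (Szeged)} \textbf{38} (1976), 223--238.

\bibitem{SN}B. Sz.-Nagy, C. Foias, H. Bercovici, and L. K\'erchy,
\emph{Harmonic analysis of operators on Hilbert space. Second edition.}
Springer, New York, 2010.

\end{thebibliography}
\end{document}
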